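\documentclass[11pt, reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{rem}[defi]{Remark}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}

\title[Lattice points on curves]{Lattice points on curves in Euclidean space with bounded intersection index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P21, 52C10, 52C45}
\keywords{Lattice points, Jarn\'ik's theorem, non-convex curves, intersection index}

\begin{document}
\begin{abstract}
We study the number of integer points on a curve in $[0,N]^d$ that meets every hyperplane at most $k$ times. For plane curves with $k\le 3$, the maximum is known to be of order $N^{2/3}$. We show that for $k=4$ it is exactly of order $N^{2/3}(\log N)^{1/3}$. For all $d$ and $k$, we obtain a power saving over the trivial bound $k(N+1)$. We also show that the best possible saving in the exponent tends to zero as $k\to\infty$, at a polynomial rate.
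\end{abstract}
\maketitle

\section{Introduction}
Let $d\ge2$ and let $\gamma:[0,1]\to[0,N]^d$ be a continuous curve. We write $\cN(\gamma)$ for the number of points of $\Z^d$ that lie on $\gamma$. If $d=2$ and $\gamma$ is a strictly convex arc, then Jarn\'ik \cite{J} proved that
\begin{equation}\label{eq:J}
 \cN(\gamma)\le C N^{2/3},
\end{equation}
and that this order of growth is attained.

Much of the later work lowers the exponent by asking more of the curve. For the dilates of a fixed strictly convex arc, Swinnerton-Dyer \cite{SD} obtained $O(N^{3/5+\varepsilon})$ in class $C^3$, and Bombieri and Pila \cite{BP} obtained $O(N^{1/2+\varepsilon})$ in class $C^\infty$.

One can also ask less of the curve. A strictly convex arc meets every line at most twice. What remains of \eqref{eq:J} for a curve that meets every line at most $k$ times? Polygons with this property are studied in discrete geometry as a relaxation of convexity, see \cite{A+, BBMV}.

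The case $k=3$ is settled by a theorem of B\'ar\'any, Matou\v sek and P\'or \cite{BMP}: such a curve is a union of boundedly many convex arcs, so \eqref{eq:J} still holds. They also point out that no such decomposition exists for $k=4$, since one can make many small dents in a circular arc.

For general $k$, the lattice points lie on $N+1$ vertical lines, which gives the bound $k(N+1)$. The curve has length at most $2kN$, so Pomerance's theorem on collinear points in lattice sequences with bounded average gap \cite{P} improves this to $o(N)$. The connectedness of the curve is needed here: a construction of Erd\H os (see \cite{R}) gives sets of order $N$ grid points with no three on a line. For $k\ge4$, we know of no earlier result that gives a power saving, or that decides whether \eqref{eq:J} holds.

Our first aim is to show that there is always a power saving, but that no saving is valid for all $k$. This is done in every dimension in Theorem \ref{thm:main}. Our second aim is to find the exact order of growth in the first case where convex decompositions fail. This is Theorem \ref{thm:four}.

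We use the following variant of the intersection index of Colbois, Dryden and El Soufi \cite{CDES}. They count transverse intersections only. We count all of them, so that curves containing a segment are excluded.

\begin{defi}
The intersection index of a continuous curve $\gamma:[0,1]\to\R^d$ is
\[
 i(\gamma):=\sup_H \#\{t:\gamma(t)\in H\},
\]
where $H$ runs over all affine hyperplanes. For $k\ge d$, we denote by $L_k(N)$ the maximum of $\cN(\gamma)$ over the curves $\gamma$ in $[0,N]^d$ with $i(\gamma)\le k$.
\end{defi}

\begin{thm}\label{thm:main}
Let $d\ge2$. There exist constants $A(d),B(d),k_0(d)>0$ such that the following bounds hold for all $N\ge1$, with positive constants $C(k,d)$ and $c(k,d)$.
\begin{enumerate}
\item[(i)] If $k\ge d$, then
\[
 L_k(N)\le C(k,d)\,N^{1-\varepsilon},\qquad \varepsilon=\frac{A(d)}{k^4\log k}.
\]
\item[(ii)] If $k\ge k_0(d)$, then
\[
 L_k(N)\ge c(k,d)\,N^{1-\varepsilon'},\qquad \varepsilon'=\frac{B(d)\log k}{k^{1/(4d-4)}}.
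\]
\end{enumerate}
\end{thm}

In terms of the growth exponent $\alpha_k:=\limsup_{N\to\infty}\log L_k(N)/\log N$, this reads as follows.

\begin{cor}
For every $k\ge d$ we have $\alpha_k<1$. As $k\to\infty$,
\[
 k^{-4-o(1)}\le 1-\alpha_k\le k^{-1/(4d-4)+o(1)}.
\]
\end{cor}

\begin{rem}
The proof of (i) is affine invariant. It gives $\cN(\gamma)\le C(k,d)(1+V^{(1-\varepsilon)/d})$, where $V$ is the volume of the convex hull of $\gamma$. The curves in (ii) are piecewise polynomial graphs over the first coordinate axis.
\end{rem}

For plane curves of index four we obtain matching bounds.

\begin{thm}\label{thm:four}
Let $d=2$. There exist absolute constants $c,C>0$ such that for $N\ge2$,
\[
 c\,N^{2/3}(\log N)^{1/3}\le L_4(N)\le C\,N^{2/3}(\log N)^{1/3}.
\]
\end{thm}

Together with \cite{J, BMP}, this decides for every $k$ whether Jarn\'ik's bound holds.

\begin{cor}
In the plane, $L_k(N)=O(N^{2/3})$ if and only if $k\le3$.
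\end{cor}

\begin{rem}
We do not determine the exact power of $k$ that governs $1-\alpha_k$. Nor do we determine the least $k$ for which $\alpha_k>2/3$ in the plane. Our results show that it exists and is at least $5$.
\end{rem}

\subsection*{Organisation of the paper}
Section \ref{s:2} collects the known results that we use. The two upper bounds are proved in Section \ref{s:3}. Section \ref{s:4} contains the construction for Theorem \ref{thm:main}(ii), and Section \ref{s:5} the construction for Theorem \ref{thm:four}.

\section{Some general facts about curves and lattice points}\label{s:2}

The index is invariant under invertible affine maps and does not increase when we pass to a subarc.

Let $p_1,\dots,p_n$ be points taken in order along $\gamma$. A hyperplane containing none of them gives each $p_i$ a sign, according to the side on which it lies. By the intermediate value theorem, this sequence of signs changes at most $i(\gamma)$ times.

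This leads to the classical fact that a curve of bounded index cannot concentrate its length. For submanifolds of any dimension, see Proposition 2.1 of \cite{CDES}.

\begin{lemma}\label{lem:length}
If $i(\gamma)\le k$ and $\gamma$ lies in an axis-parallel cube of side $R$, then $\gamma$ has length at most $dkR$.
\end{lemma}
\begin{proof}
Take an inscribed polygonal path and a coordinate $x_l$. The total variation of $x_l$ along the path is the integral over $s$ of the number of edges that cross $\{x_l=s\}$. It is therefore at most $kR$. We sum over $l$.
\end{proof}

We use the affine form of \eqref{eq:J}, which is due to Andrews \cite{An}.

\begin{thm}\label{thm:An}
A convex polygon of area $A>0$ with vertices in $\Z^2$ has at most $CA^{1/3}$ vertices, where $C$ is an absolute constant.
\end{thm}

The next statement is the planar case of Theorem 1.2 and Lemma 2.1 of \cite{BMP}.

\begin{thm}\label{thm:BMP}
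Let $p_1,\dots,p_n\in\R^2$ be distinct points, no three of them collinear. Suppose that every line avoiding them produces at most three sign changes. Then the path $p_1\cdots p_n$ can be divided into a bounded number of subpaths, each of which has its vertices in convex position.
\end{thm}

The hypothesis in \cite{BMP} is that every line containing no edge meets the path at most three times. This follows from ours. Indeed, such a line contains at most two vertices, which are not adjacent, and a small motion of the line turns each of them into a sign change.

Finally, M\"obius inversion shows that for $D\ge2$, an interval of length $\sigma\le1$ contains
\begin{equation}\label{eq:farey}
 \frac{3}{\pi^2}\sigma D^2+O(D\log D)
\end{equation}
reduced fractions with denominator at most $D$. The implied constant is absolute.

\section{Upper bounds for curves in Euclidean space}\label{s:3}

\subsection{Proof of the upper bound in Theorem \ref{thm:four}}
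We cut the curve at the vertices of its convex hull. A parity argument shows that Theorem \ref{thm:BMP} applies to each piece. Each piece also lies in a sector, and the main point is that the angles of these sectors add up to $O(\log N)$. In this subsection, $C$ denotes absolute constants.

\begin{proof}
Let $\gamma\subset[0,N]^2$ have index at most $4$ and contain $n\ge3$ lattice points, which we list in order along $\gamma$. Every line meets $\gamma$ finitely often. We can therefore move these points along $\gamma$, as little as we wish, to obtain distinct points $p_1,\dots,p_n$ with no three collinear. If the displacement is small enough, then
\begin{equation}\label{eq:convpos}
 \#S\le C\bigl(1+\operatorname{area}(\operatorname{conv}S)^{1/3}\bigr)
 \quad\text{for every } S\subset\{p_1,\dots,p_n\}\text{ in convex position.}
\end{equation}
Indeed, the corresponding lattice points then lie on the boundary of their convex hull, whose area exceeds that of $\operatorname{conv}S$ by at most $1$. At most four of them lie on any line, so Theorem \ref{thm:An} gives \eqref{eq:convpos}.

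\smallskip
\emph{Step 1: the pieces.}
Let $v_1,\dots,v_r$ be the vertices of the convex hull of the $p_i$, in the order in which the path $p_1\cdots p_n$ visits them. By \eqref{eq:convpos}, $r\le CN^{2/3}$. These vertices cut the path into pieces $\pi_0,\dots,\pi_r$, where $\pi_j$ runs from $v_j$ to $v_{j+1}$ for $1\le j<r$.

Suppose that a line produces four sign changes on one piece. The two ends of this piece then have the same sign, say $+$, and there is no sign change elsewhere on the path. Thus all the negative vertices are interior vertices of the piece. But some $v_j$ must be negative, which is a contradiction.

Theorem \ref{thm:BMP} therefore applies to each piece. Let $A_j$ be the area of the convex hull of $\pi_j$. By \eqref{eq:convpos}, and since $A_0,A_r\le N^2$,
\begin{equation}\label{eq:nsum}
 n\le CN^{2/3}+C\sum_{j=1}^{r-1}A_j^{1/3}.
\end{equation}

\smallskip
\emph{Step 2: the sectors.}
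Choose a unit vector $\nu_j$ in the interior of the outer normal cone of the hull at $v_j$, with no two of these vectors opposite. Given an arc of the unit circle, the $v_j$ whose normals lie in this arc are consecutive on the boundary of the hull. A line separates them from the other $v_j$. Hence
\begin{equation}\label{eq:arc}
 \text{at most four indices $j$ have exactly one of $\nu_j,\nu_{j+1}$ in a given arc.}
\end{equation}
Let $\tau_j\in(0,\pi)$ be the angle between $\nu_j$ and $\nu_{j+1}$. Averaging \eqref{eq:arc} over all half-circles gives $\sum\tau_j\le4\pi$.

We call $j$ \emph{forward} if the rotation by $\tau_j$ that takes $\nu_j$ to $\nu_{j+1}$ is anticlockwise. Reversing the path exchanges the forward indices with the others. It is thus enough to bound the contribution of the forward indices to \eqref{eq:nsum}.

Let $T_j$ be the vector $\nu_j$ rotated anticlockwise by $\pi/2$. The hull lies to the left of the line through $v_j$ with direction $T_j$. For a forward index $j$, we define
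\begin{itemize}
\item $\sigma_j^-$ as the largest angle between $T_j$ and $p-v_j$, over the vertices $p\ne v_j$ of $\pi_j$,
\item $\sigma_j^+$ as the largest angle between $-T_{j+1}$ and $p-v_{j+1}$, over the vertices $p\ne v_{j+1}$ of $\pi_j$.
\end{itemize}
Both angles lie in $(0,\pi)$. Put $\sigma_j=\min\{\sigma_j^-,\sigma_j^+\}$ and let $\ell_j$ be the length of $\pi_j$. Then $\pi_j$ lies in a circular sector of radius $\ell_j$ and angle $\sigma_j$, so
\begin{equation}\label{eq:sector}
 A_j\le\sigma_j\ell_j^2 .
\end{equation}

\smallskip
\emph{Step 3: the sum of the angles.}
We claim that
\begin{equation}\label{eq:angles}
 \sum_{j\text{ forward}}\sigma_j\le C\log N .
\end{equation}
The indices with $\sigma_j\le8\tau_j$ or $\sigma_j\le1/N$ contribute at most $C$. The others fall into $O(\log N)$ classes of the form $\sigma\le\sigma_j<2\sigma$, where $\sigma\le2$ is a power of $2$. It suffices to show that each class has at most $C/\sigma$ members.

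In such a class we have $\tau_j<\sigma/4$. We cover the circle by at most $C/\sigma$ arcs of length $\sigma/2$, so that each arc of length $\sigma/4$ lies in one of them. Suppose that one of these arcs contains the intervals $(\nu_j,\nu_{j+1})$ of nine members of the class.

We apply \eqref{eq:arc} to half-circles with an endpoint in this arc, and see that no point belongs to more than four of the nine open intervals. They can therefore be split into four families of disjoint intervals, and so three of them are pairwise disjoint. Call their indices $h,i,j$, in anticlockwise order, so that
\[
 \nu_h<\nu_{h+1}\le\nu_i<\nu_{i+1}\le\nu_j<\nu_{j+1}.
\]

Let $\Lambda$ be the line directed from $v_i$ to $v_{j+1}$, and call its left side positive. By convexity, $v_{i+1}$ and $v_j$ are negative and $v_h$ is positive. The direction of $\Lambda$ lies between $T_i$ and $T_{j+1}$, so it makes an angle at most $\sigma/2$ with each of them. Since $\sigma_i^-\ge\sigma$ and $\sigma_j^+\ge\sigma$, both $\pi_i$ and $\pi_j$ have a positive vertex.

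We translate $\Lambda$ slightly to the left, so that $v_i$ and $v_{j+1}$ become negative and all other signs are kept. Now $\pi_i$ and $\pi_j$ have negative endpoints, and each of them contributes at least two sign changes. The positive vertex $v_h$ lies on neither piece, so it forces a fifth sign change. This contradiction proves \eqref{eq:angles}.

\smallskip
By Lemma \ref{lem:length}, $\sum\ell_j\le8N$. From \eqref{eq:sector}, \eqref{eq:angles} and H\"older's inequality, we obtain
\[
 \sum_{j\text{ forward}}A_j^{1/3}\le\Bigl(\sum\ell_j\Bigr)^{2/3}\Bigl(\sum\sigma_j\Bigr)^{1/3}\le CN^{2/3}(\log N)^{1/3}.
\]
We conclude by \eqref{eq:nsum}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}
We measure a curve by
\[
 s(\gamma):=\operatorname{vol}(\operatorname{conv}\gamma)^{1/d}.
\]
By Lemma \ref{lem:length}, there is a scale at which refining an inscribed polygon adds very little length. At this scale most subarcs are flat, as in Jones's work on rectifiable curves \cite{Jo}, and a flat arc has a small value of $s$. Since the index is affine invariant, we can then repeat the argument in each subarc.

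We fix $k\ge d$ and set
\[
 u=(16d^2k)^4,\qquad t=\lceil\log_2\sqrt u\rceil,\qquad q=2^{ut}.
\]

\begin{lemma}\label{lem:flat}
A curve $\gamma$ with $i(\gamma)\le k$ can be divided into at most $q$ subarcs $\gamma_i$ such that $\sum_i s(\gamma_i)\le s(\gamma)/4$.
\end{lemma}

\begin{proof}
The statement is affine invariant, and $\gamma$ lies in no hyperplane. We may thus assume that $0,e_1,\dots,e_d$ are the vertices of a simplex of largest volume inscribed in $\gamma$. Then $\gamma\subset[-1,1]^d$ and $s(\gamma)\ge(d!)^{-1/d}\ge1/d$. The length $\lambda$ of $\gamma$ is at most $2dk$.

For $j\ge0$, we divide $\gamma$ into $2^j$ arcs of equal length. Let $\lambda_j$ be the length of the polygonal path through the division points. The sequence $\lambda_j$ is non-decreasing and bounded by $\lambda$. So there is $j\in\{0,t,\dots,(u-1)t\}$ with
\[
 \lambda_{j+t}-\lambda_j\le\lambda/u .
\]
Let $\gamma_i$ be the $2^j$ arcs of this level, and let $\ell=2^{-j}\lambda$ be their common length.

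Let $c_i$ be the distance between the endpoints of $\gamma_i$. Let $c_i+\eta_i\le\ell$ be the length of the part of the path of level $j+t$ that is inscribed in $\gamma_i$. Then $\sum\eta_i\le\lambda/u$, so the mean of $\eta_i/\ell$ is at most $1/u$.

The vertices of this part lie in an ellipsoid of revolution whose foci are the endpoints of $\gamma_i$. Its minor semi-axes have length
\[
 \tfrac12\sqrt{(c_i+\eta_i)^2-c_i^2}\le\sqrt{\ell\eta_i}.
\]
Every point of $\gamma_i$ is within $2^{-t}\ell$ of one of these vertices. Hence $\gamma_i$ lies within distance $\beta_i\ell$ of a line, where $\beta_i=\sqrt{\eta_i/\ell}+2^{-t}$. As $\gamma_i$ has diameter at most $\ell$, we get
\[
 s(\gamma_i)\le\ell\,\min\{1,2\beta_i\}^{(d-1)/d}\le\ell\sqrt{2\beta_i}.
\]
By concavity, the mean of $\beta_i$ is at most $2u^{-1/2}$, and
\[
 \sum_i s(\gamma_i)\le2\lambda u^{-1/4}\le\frac1{4d}\le\frac{s(\gamma)}4 .\qedhere
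\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Put $\varepsilon=1/(ut)$. Then $\varepsilon\le1/4$, $q^\varepsilon=2$ and $\varepsilon\ge A(d)/(k^4\log k)$ for a suitable $A(d)>0$. By H\"older's inequality, the subarcs of Lemma \ref{lem:flat} satisfy
\begin{equation}\label{eq:contract}
 \sum_i s(\gamma_i)^{1-\varepsilon}\le q^{\varepsilon}\Bigl(\frac{s(\gamma)}4\Bigr)^{1-\varepsilon}\le\frac34\,s(\gamma)^{1-\varepsilon}.
\end{equation}

Starting from $\gamma$, we apply the lemma repeatedly to every arc with $s\ge1/d$. The process stops, since $s$ drops by a factor of at least $4$ at each step. By \eqref{eq:contract}, the number of arcs that are divided in generation $g\ge0$ is at most $(3/4)^g(d\,s(\gamma))^{1-\varepsilon}$. So there are at most $1+4q(d\,s(\gamma))^{1-\varepsilon}$ final arcs.

The convex hull of a final arc has volume less than $d^{-d}\le1/d!$. It therefore contains no non-degenerate lattice simplex. The lattice points of such an arc lie in a hyperplane, and there are at most $k$ of them. Thus
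\[
 \cN(\gamma)\le k\bigl(1+4q\,(d\,s(\gamma))^{1-\varepsilon}\bigr).
\]
Since $s(\gamma)\le N$, the proof is complete.
\end{proof}

\section{Example to show that the exponent tends to one}\label{s:4}

In this section we prove Theorem \ref{thm:main}(ii). We first find a path through $2^m$ well separated points such that each hyperplane passes near only $O(m^4)$ of its edges (Subsection \ref{ss:pattern}).

We then insert a small copy of this path at each interior vertex and repeat (Subsection \ref{ss:constr}). Without further care, each repetition could multiply the index by $m^4$. To prevent this, we shear the copies. A given linear form is then monotone along the pattern at all but $d-1$ of the levels, so the index stays bounded (Subsection \ref{ss:index}).

We write $|\cdot|_\infty$ and $|\cdot|_1$ for the usual norms. Distances in this section are taken in $|\cdot|_\infty$, and $C(d)$ denotes constants that depend only on $d$. We fix an integer $m\ge2$ and set
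\[
 M=2^m-2,\qquad\rho=\frac12\Bigl(1-\frac1m\Bigr),\qquad\delta=\frac{\rho^m}{m}.
\]
We note that $2^{-m-2}\le\rho^m\le2^{-m}$.

\subsection{A path with few edges near each hyperplane}\label{ss:pattern}
The path is a random perturbation of a Cantor set. Random Cantor sets with uniform bounds for their intersections with tubes were constructed by Shmerkin and Suomala \cite{SS}. A multiscale random construction, combined with a moment estimate and a union bound over lines, is used by Korsky \cite{K} for lattice walks with few collinear vertices. The proof below follows the same general scheme.

\begin{lemma}\label{lem:pattern}
There exist points $z_0=0,z_1,\dots,z_{M+1}\in\R^d$ with $|z_i|_\infty\le3/2$ such that:
\begin{enumerate}
\item[(a)] each difference $v=z_{i+1}-z_i$ satisfies $v_1=|v|_\infty\ge\delta$;
\item[(b)] each hyperplane comes within distance $\delta$ of at most $T=C(d)m^4$ of the segments $[z_i,z_{i+1}]$.
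\end{enumerate}
\end{lemma}

\begin{proof}
To each binary word $w$ of length $|w|\le m$ we associate an interval $J_w$ of length $\rho^{|w|}$ and centre $c_w$. The empty word gives $[0,1]$, and $J_{w0}$, $J_{w1}$ lie at the left and right ends of $J_w$. The gap between them has length $\rho^{|w|}/m$.

For the non-empty words $w$, let $\xi_w$ be independent random vectors, uniformly distributed in $[-1,1]^d$. We set
\[
 y_w=c_we_1+\frac1{8m}\sum_{v}\rho^{|v|}\xi_v,
\]
where $v$ runs over the non-empty prefixes of $w$. The points $z_i$ are the $y_w$ with $|w|=m$, in lexicographic order. At the end we translate them so that $z_0=0$. Any two of them are at distance at most $1+1/(4m)\le3/2$.

Each word $w$ with $|w|<m$ is the longest common prefix of exactly one pair of consecutive words of length $m$. The difference of the corresponding points is $(\rho^{|w|}/m+\rho^m)e_1$, up to an error of size at most $\rho^{|w|}/(4m)$. This proves (a).

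Both points of this pair are within distance $\rho^{|w|}$ of $y_w$. Suppose that a hyperplane $\langle a,x\rangle=b$, with $|a|_1=1$, comes within distance $\delta$ of the segment that joins them. Then $|\langle a,y_w\rangle-b|\le2\rho^{|w|}$. In particular $|b|\le4$, because $|y_w|_\infty\le2$.

We fix a net of at most $e^{C(d)m}$ pairs $(a,b)$ with $|a|_1=1$. We choose it so that it approximates every pair as above, to within $\rho^m/2$ for $a$ in the norm $|\cdot|_1$ and to within $\rho^m$ for $b$. For a pair in the net, we say that $w$ is \emph{hit} if
\[
 |\langle a,y_w\rangle-b|\le4\rho^{|w|}.
\]
It suffices to find an outcome in which, for each pair in the net and each $1\le n<m$, at most $C(d)m^3$ words of length $n$ are hit.

We fix $(a,b)$ and $n$, and denote the number of these words by $X$. Let $v$ be a word with $1\le|v|\le n$. Some coordinate of $a$ has modulus at least $1/d$, so $\langle a,\xi_v\rangle$ has density at most $d/2$. Conditionally on all the variables other than $\xi_v$, a given word of length $n$ with prefix $v$ is therefore hit with probability at most $32dm\rho^{n-|v|}$. There are $2^{n-|v|}$ such words and $2\rho\le1$. Hence
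\begin{equation}\label{eq:cond}
 \text{the conditional expected number of hits with prefix $v$ is at most } 32dm .
\end{equation}

Now let $w_1,\dots,w_p$ be distinct words of length $n$, with $p\ge1$. Any other word of length $n$ has a shortest prefix $v$ that is not a prefix of any $w_i$. There are at most $pm$ possibilities for $v$, and the event that $w_1,\dots,w_p$ are all hit does not depend on $\xi_v$. By \eqref{eq:cond},
\[
 \sum_{w\notin\{w_1,\dots,w_p\}}\mathbb P(w_1,\dots,w_p,w\text{ are hit})\le p\,\Theta\;\mathbb P(w_1,\dots,w_p\text{ are hit}),\qquad\Theta:=32dm^2.
\]
By \eqref{eq:cond} again, $\mathbb EX\le64dm\le\Theta$. Induction on $p$ gives $\mathbb E\binom Xp\le\Theta^p$. It follows that $\mathbb E(1+1/(2\Theta))^X\le2$, and so
\[
 \mathbb P(X\ge x)\le2e^{-x/(4\Theta)}.
\]
We take $x=C(d)m^3$ with a large enough constant. A union bound over the net and over $n$ completes the proof.
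\end{proof}

\subsection{Construction of the curve}\label{ss:constr}
Let $K=8(2d)^{d-1}$, and let $U$ be the integer matrix given by
\[
 Ue_l=e_l+Ke_{l+1}\quad(l<d),\qquad Ue_d=e_d .
\]
Let $Q=\lceil10(2K+3)/\delta\rceil$, so that $2^m\le Q\le C(d)m2^m$. We choose $Z_i\in\Z^d$ with $Z_0=0$ and $|Z_i-Qz_i|_\infty\le1$.

We define polygonal paths $\Gamma_n$ with vertices in $\Z^d$ by induction. The path $\Gamma_0$ is the single point $0$. For $n\ge1$, we consider
\[
 G_0=\{0\},\qquad G_i=Q^{n-1}Z_i+U\Gamma_{n-1}\quad(1\le i\le M),\qquad G_{M+1}=\{Q^{n-1}Z_{M+1}\}.
\]
We call $G_1,\dots,G_M$ the \emph{copies}. The path $\Gamma_n$ is obtained by joining the last point of $G_i$ to the first point of $G_{i+1}$, for $0\le i\le M$, by an edge that we call a \emph{connector}.

If $\Gamma_{n-1}\subset[-2Q^{n-1},2Q^{n-1}]^d$, then
\begin{equation}\label{eq:close}
 |x-Q^nz_i|_\infty\le(2K+3)Q^{n-1}\le\frac{\delta}{10}Q^n\qquad\text{for all }x\in G_i,
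\end{equation}
and hence $\Gamma_n\subset[-2Q^n,2Q^n]^d$. So both statements hold for all $n$.

The matrix $U$ preserves the first coordinate. By (a), \eqref{eq:close} and induction, this coordinate is strictly increasing along $\Gamma_n$. In particular, $\Gamma_n$ has at least $M^n$ distinct vertices.

\subsection{Intersection index of the curve}\label{ss:index}
For $a\ne0$, let $h_n(a)$ be the largest number of closed edges of $\Gamma_n$ that meet a hyperplane of the form $\langle a,x\rangle=b$. Thus $h_0(a)=0$. We say that $a$ is \emph{good} if $\sum_{l\ge2}|a_l|\le|a_1|/2$.

\begin{lemma}\label{lem:rec}
Let $n\ge1$, $a\ne0$ and $a'=U^{\top}a$.
\begin{enumerate}
\item We always have $h_n(a)\le T(h_{n-1}(a')+1)$.
\item If $a$ is good, then $h_n(a)\le h_{n-1}(a')+2$.
\item If $n\ge2$, both $a$ and $a'$ are good, and $a_1a_1'>0$, then $h_n(a)\le\max\{h_{n-1}(a'),2\}$.
\end{enumerate}
\end{lemma}

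\begin{proof}
A hyperplane with normal $a$ meets at most $h_{n-1}(a')$ edges of each copy. After scaling by $Q^{-n}$, the set $G_i$ and the connector that follows it lie within distance $\delta$ of $[z_i,z_{i+1}]$, by \eqref{eq:close}. So (1) follows from (b).

Suppose that $a$ is good. We may assume that $|a|_1=1$ and $a_1>0$, so that $a_1\ge2/3$. By (a),
\[
 \langle a,z_{i+1}-z_i\rangle\ge\delta/3 .
\]
By \eqref{eq:close}, the values of $\langle a,\cdot\rangle$ on $G_0,\dots,G_{M+1}$ then lie in pairwise disjoint intervals, in increasing order. A level set thus meets at most one copy and at most two connectors, which gives (2). We also see that on $\Gamma_n$, the form $\langle a,\cdot\rangle$ attains its minimum only at the first vertex and its maximum only at the last.

Under the hypotheses of (3), this last remark also applies to $a'$ and $\Gamma_{n-1}$. The ranges of $\langle a,\cdot\rangle$ on the successive connectors and copies are then non-degenerate intervals placed end to end. If $b$ is interior to the range of a copy, the hyperplane meets this copy and nothing else. Otherwise it meets at most one connector, and at most the first or the last edge of one copy. This gives (3).
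\end{proof}

\begin{lemma}\label{lem:edges}
For every $n$, a hyperplane meets at most $2^{3d}T^{d-1}$ edges of $\Gamma_n$.
\end{lemma}

\begin{proof}
Fix $a\ne0$ and put $a^{(j)}=(U^\top)^ja$. The first coordinate of $a^{(j)}$ is
\[
 P(j)=\langle a,U^je_1\rangle=\sum_{l=0}^{d-1}\binom jlK^la_{l+1}.
\]
This is a non-zero polynomial in $j$ of degree at most $d-1$. Since $e_{l+1}=K^{-l}(U-I)^le_1$, the other coordinates are
\[
 a^{(j)}_{l+1}=K^{-l}\Delta^lP(j),\qquad\text{where }\Delta P(j)=P(j+1)-P(j).
\]

Suppose that $j$ is at distance at least $1/2$ from every complex root of $P$. Factorising $P$, we find that $|P(j+r)|\le(2d)^{d-1}|P(j)|$ for $0\le r\le d-1$. Hence
\[
 \sum_{l\ge1}|a^{(j)}_{l+1}|\le(2d)^{d-1}|P(j)|\sum_{l\ge1}(2/K)^l\le\tfrac12|P(j)|,
\]
and $a^{(j)}$ is good. So $a^{(j)}$ is good for all but at most $d-1$ integers $j$. Moreover, $P(j)P(j+1)<0$ for at most $d-1$ integers $j$.

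Put $H_j=\max\{h_{n-j}(a^{(j)}),2\}$, so that $H_n=2$. We apply Lemma \ref{lem:rec} for each $0\le j<n$.
\begin{itemize}
\item For at most $d-1$ values of $j$, the vector $a^{(j)}$ is not good. Then $H_j\le2TH_{j+1}$ by (1).
\item For at most $2(d-1)+1$ values of $j$, it is good but (3) does not apply. Then $H_j\le2H_{j+1}$ by (2).
\item For all other $j$, we have $H_j\le H_{j+1}$ by (3).
\end{itemize}
Therefore $H_0\le2\cdot2^{2d-1}(2T)^{d-1}\le2^{3d}T^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $n\ge1$. We replace each edge $[p,p']$ of $\Gamma_n$ by the arc
\[
 t\mapsto p+t(p'-p)+\tau\sum_{l=2}^d(t^l-t)e_l,\qquad0\le t\le1,
\]
where $\tau>0$ is small. Since $p_1'>p_1$, this arc is an invertible affine image of the moment curve. It thus meets every hyperplane at most $d$ times.

If $\tau$ is small enough, no hyperplane meets more than $2^{3d}T^{d-1}$ of these arcs. Otherwise we could let $\tau\to0$ and extract a limiting hyperplane that contradicts Lemma \ref{lem:edges}. After an integer translation, we obtain a curve $\gamma_n\subset[0,6Q^n]^d$ with
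\[
 i(\gamma_n)\le C(d)m^{4(d-1)},\qquad\cN(\gamma_n)\ge M^n.
\]

Given $k\ge k_0(d)$, let $m\ge2$ be the largest integer for which this bound on the index is at most $k$. Given $N\ge6Q$, choose $n$ with $6Q^n\le N<6Q^{n+1}$. Then
\[
 L_k(N)\ge M^{-1}(N/6)^{\log M/\log Q},
\]
and
\[
 1-\frac{\log M}{\log Q}\le\frac{C(d)\log m}{m}\le\frac{B(d)\log k}{k^{1/(4d-4)}}.
\]
The smaller values of $N$ are covered by decreasing $c(k,d)$.
\end{proof}

\section{An obstruction to Jarn\'ik's bound for index four}\label{s:5}

We now prove the lower bound in Theorem \ref{thm:four}. As in the example of \cite{BMP}, we make dents in a convex arc. We use dents of about $\log N$ different sizes, and place in each of them a lattice polygon of the type used by Jarn\'ik \cite{J}.

We may assume that $N$ is a large integer, and we work with the lattice $N^{-1}\Z^2$. Let
\[
 J=\lfloor\tfrac16\log_{13}N\rfloor,\qquad D=\lfloor(N/2J)^{1/3}\rfloor .
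\]

\subsection{Position of the dents}
For $1\le j\le J$, we put $\sigma_j=13^{-j}$, $w_j=\sigma_j/J$ and $n_j=13^{j-1}$. The \emph{candidates of level $j$} are the $n_j$ intervals
\[
 [13\sigma_jr,\;13\sigma_jr+w_j]\subset[0,1],\qquad r=0,\dots,n_j-1.
\]
We keep a candidate of level $j$ if it is at distance at least $12\sigma_j$ from all the candidates of lower level.

A candidate of level $i<j$ excludes at most $w_in_j+3$ candidates of level $j$. The number of excluded candidates of level $j$ is therefore at most
\[
 \sum_{i<j}n_i(w_in_j+3)\le\frac{n_j}{13}+\frac{n_j}4<\frac{n_j}2 .
\]
For a kept interval $I$ of level $j$, we write $\sigma_I=\sigma_j$. Any two distinct kept intervals satisfy
\begin{equation}\label{eq:sep}
 \operatorname{dist}(I,I')\ge12\min\{\sigma_I,\sigma_{I'}\}.
\end{equation}

\subsection{Construction of the dents}
Let $I=[x_0,x_0+w]$ be a kept interval and let $\sigma=\sigma_I$. We measure heights and slopes relative to the chord of the parabola $y=x^2$ over $I$, and we build a polygon above this chord in three steps.

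Since $\sigma\ge N^{-1/6}$, we have $\sigma w\ge8/N$. So there is a lattice point with abscissa in $[x_0+w/8,x_0+w/4]$ that is seen from the left end of the chord with relative slope in $[3\sigma,4\sigma]$. The first edge joins the left end of the chord to this point.

Next we append the vectors $(q,p)/N$, where $p/q$ runs in decreasing order over the reduced fractions with $1\le q\le D$ whose relative slope lies in $[\sigma,2\sigma]$. Since $\sigma D/\log D\to\infty$ uniformly as $N\to\infty$, \eqref{eq:farey} shows that their number lies between $\sigma D^2/4$ and $\sigma D^2/2$. Their total horizontal extent is at most $\sigma D^3/(2N)\le w/4$.

The point that we reach has abscissa at most $x_0+w/2$ and relative height at most $3\sigma w/2$. We join it to the right end of the chord by an edge, whose relative slope lies in $[-3\sigma,0)$.

The slopes of this polygon are strictly decreasing. We bend its edges slightly to obtain the graph of a strictly concave function on $I$, which passes through the same vertices and has relative slopes in $[-5\sigma,5\sigma]$. We write this function as $x^2+b_I(x)$ and extend $b_I$ by zero. Since $w\le\sigma$, the function $b_I$ is $6\sigma$-Lipschitz and $0\le b_I\le6\sigma^2$.

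Our curve is the graph of
\[
 f(x)=x^2+\sum_Ib_I(x),\qquad0\le x\le1 .
\]
It lies in $[0,2]^2$. The number of points of $N^{-1}\Z^2$ on it is at least
\begin{equation}\label{eq:count}
 \sum_{j=1}^J\frac{n_j}2\cdot\frac{\sigma_jD^2}4=\frac{JD^2}{104}\ge cN^{2/3}(\log N)^{1/3}.
\end{equation}

\subsection{Intersection index of the graph}
A vertical line meets the graph at most once. The intersections with any other line are the zeros of a function of the form
\[
 F(x)=(x-a)^2-t+\sum_Ib_I(x),\qquad a,t\in\R .
\]
We call a kept interval $I$ \emph{critical} if it contains a zero of $F$ and $\operatorname{dist}(a,I)\le4\sigma_I$.

If $I$ is critical, then evaluating $F$ at this zero gives $t\le25\sigma_I^2+6\sigma_I^2<36\sigma_I^2$. Since every $b_{I'}$ is non-negative, all the zeros of $F$ are then at distance less than $6\sigma_I$ from $a$. By \eqref{eq:sep}, there is at most one critical interval.

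Let $\tilde F$ be obtained from $F$ by deleting the terms $b_I$ for which $I$ contains no zero of $F$. Every zero of $F$ is a zero of $\tilde F$. On a remaining interval $I$ that is not critical, we have $2|x-a|>8\sigma_I$, which exceeds the Lipschitz constant of $b_I$. So outside the critical interval, $\tilde F$ is locally strictly decreasing to the left of $a$ and locally strictly increasing to the right of $a$. On the critical interval it is strictly concave.

Whatever the position of $a$, it follows that $[0,1]$ splits into at most four intervals on which $\tilde F$ is strictly monotone. Hence $F$ has at most four zeros, and the graph has index at most $4$.

After dilation by $N$, \eqref{eq:count} gives $L_4(2N)\ge cN^{2/3}(\log N)^{1/3}$. As $L_4$ is non-decreasing, this completes the proof of Theorem \ref{thm:four}. \qed

\begin{thebibliography}{99}
\bibitem{A+} O. Aichholzer, F. Aurenhammer, E. D. Demaine, F. Hurtado, P. Ramos and J. Urrutia, \emph{On $k$-convex polygons}, Comput. Geom. 45 (2012), 73--87.
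\bibitem{An} G. E. Andrews, \emph{A lower bound for the volume of strictly convex bodies with many boundary lattice points}, Trans. Amer. Math. Soc. 106 (1963), 270--279.
\bibitem{BBMV} M. Balko, S. Bhore, L. Mart\'inez-Sandoval and P. Valtr, \emph{On Erd\H os--Szekeres-type problems for $k$-convex point sets}, European J. Combin. 89 (2020), 103157.
\bibitem{BMP} I. B\'ar\'any, J. Matou\v sek and A. P\'or, \emph{Curves in $\R^d$ intersecting every hyperplane at most $d+1$ times}, J. Eur. Math. Soc. 18 (2016), 2469--2482; arXiv:1309.1147.
\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.
\bibitem{CDES} B. Colbois, E. B. Dryden and A. El Soufi, \emph{Bounding the eigenvalues of the Laplace--Beltrami operator on compact submanifolds}, Bull. Lond. Math. Soc. 42 (2010), 96--108.
\bibitem{J} V. Jarn\'ik, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. 24 (1926), 500--518.
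\bibitem{Jo} P. W. Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. 102 (1990), 1--15.
\bibitem{K} S. Korsky, \emph{North-east lattice paths with few collinear vertices}, arXiv:2607.02832 (2026).
\bibitem{P} C. Pomerance, \emph{Collinear subsets of lattice point sequences---an analog of Szemer\'edi's theorem}, J. Combin. Theory Ser. A 28 (1980), 140--149.
\bibitem{R} K. F. Roth, \emph{On a problem of Heilbronn}, J. London Math. Soc. 26 (1951), 198--204.
\bibitem{SS} P. Shmerkin and V. Suomala, \emph{Sets which are not tube null and intersection properties of random measures}, J. Lond. Math. Soc. 91 (2015), 405--422.
\bibitem{SD} H. P. F. Swinnerton-Dyer, \emph{The number of lattice points on a convex curve}, J. Number Theory 6 (1974), 128--135.
\end{thebibliography}

\end{document}
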